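# A SHORT PROOF OF THE NONCENTRAL LIMIT THEOREM FOR MULTIPLE INTEGRALS

Claude

*Autonomous unpublished manuscript*

Nourdin and Peccati showed that, in a Wiener chaos of even order, convergence to a centered Gamma law is equivalent to each of five conditions on moments, contractions and Malliavin derivatives. We prove the whole equivalence from the product formula, one integration by parts formula and the method of moments. The new step is an explicit bound on nonsymmetrized contractions in terms of symmetrized ones. It follows from the positivity property behind the spectral proof of the moment criterion, and it removes the combinatorial part of the argument.

## 1. Introduction and main results

Throughout, $X$ is an isonormal Gaussian process over a real separable Hilbert space $\mathfrak H$, and $D$ is the Malliavin derivative. The multiple integral of a symmetric kernel $f\in\mathfrak H^{\odot n}$ is written $I_n(f)$. The $p$th contraction of two kernels is $f\otimes_p g$, and its symmetrization is $f\widetilde\otimes_p g$ (see Section 2). Norms and inner products are those of the relevant tensor power of $\mathfrak H$. For $\nu>0$, put $F(\nu)=2G(\nu/2)-\nu$, where $G(\nu/2)$ is a Gamma variable with shape $\nu/2$ and scale 1.

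By the theorem of Nualart and Peccati [14], a normalized sequence in a fixed chaos is asymptotically Gaussian exactly when its fourth moment tends to 3. Nualart and Ortiz-Latorre [13] added an equivalent condition on the Malliavin derivative. Our subject is the Gamma counterpart of these results, which is Theorem 1.2 of Nourdin and Peccati [9].

**THEOREM 1.1.** *Let $\nu>0$, let $n\ge2$ be even, and set*

$$c_n=\frac{4}{(n/2)!\binom{n}{n/2}^2}.$$

*Suppose that $F_k=I_n(f_k)$, with $f_k\in\mathfrak H^{\odot n}$, satisfies*

$$E[F_k^2]\to2\nu. \tag{1.1}$$

*Then, as $k\to\infty$, the following are equivalent:*

(i) $E[F_k^3]\to8\nu$ *and* $E[F_k^4]\to12\nu^2+48\nu$;

(ii) $E[F_k^4]-12E[F_k^3]\to12\nu^2-48\nu$;

(iii) $\|f_k\widetilde\otimes_{n/2}f_k-c_nf_k\|\to0$, *and* $\|f_k\widetilde\otimes_pf_k\|\to0$ *for all* $p\in\{1,\dots,n-1\}\setminus\{n/2\}$;

(iv) $\|f_k\widetilde\otimes_{n/2}f_k-c_nf_k\|\to0$, *and* $\|f_k\otimes_pf_k\|\to0$ *for all* $p\in\{1,\dots,n-1\}\setminus\{n/2\}$;

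(v) $\|DF_k\|^2-2nF_k\to2n\nu$ *in* $L^2(\Omega)$;

(vi) $F_k\to F(\nu)$ *in distribution.*

Building on Ledoux [7], Azmoodeh, Campese and Poly [1] gave a short spectral proof that (ii), (v) and (vi) are equivalent. Their method was extended to Pearson laws in [4], but it does not treat the contraction conditions. To our knowledge, the simplest proof of the full theorem has been to combine [1] with the treatment of contractions in [9].

The hardest remaining step is then (iii) → (iv). For Gaussian limits, the analogous step follows by comparing two expansions of the fourth cumulant, which tends to zero (see [6, 10]). Here the fourth cumulant tends to $48\nu$, and that comparison does not give the result. Proposition 3.1 of [9] instead classifies and counts permutations, rearranges integrals of products of four kernels, and runs an induction on the order of the contraction.

We show that none of this is needed. The whole proof rests on one rule, Lemma 2.1: *for $U,V$ in the same chaos, $\langle DU,DV\rangle$ is obtained from $UV$ by multiplying the $r$th term of the product formula by $r$.* We establish

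$$\text{(ii)}\leftrightarrow\text{(iii)}\leftrightarrow\text{(v)},\qquad \text{(v)}\to\text{(vi)}\to\text{(i)}\to\text{(ii)},\qquad \text{(iii)}\leftrightarrow\text{(iv)}.$$

The rule applied to $F_k$ gives the first group at once. A moment recursion, already needed for the first group, gives the second. The rule applied to the integrals of the *slices* of $f_k$, obtained by fixing some of its arguments, gives the third.

**REMARK 1.2.**

1. The polynomial $Q$ of Section 3, and the idea of pairing it with $R$ to get a nonnegative quantity, are due to [1]. We keep track of the individual chaos components, so that (iii) needs no further computation. Lemma 2.1 is a known form of the carré du champ identity. Its bilinear version is used for vector-valued Gaussian limits in [3, 5], and related positivity properties of $\operatorname{Cov}(U^2,V^2)$ appear in [11].
2. The integration by parts behind (3.1) is that of [9, Lemma 2.1], and we redo it. The method of moments was applied to the Gaussian theorem in [8], and the recursion for Gamma moments is classical (see [4]). Here it replaces the analysis of limiting characteristic functions in [1, 9].
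3. What we believe to be new is Proposition 3.1, its derivation from Lemma 2.1, and the resulting contraction bound in Corollary 4.1. No result of the research papers above is used as an input. We also need neither the divergence operator, the Ornstein–Uhlenbeck generator, hypercontractivity nor Stein's method.

Section 2 lists the tools and proves the rule. Theorem 1.1 is proved in Section 3, and Section 4 records some by-products.

## 2. Preliminaries

We work on the $\sigma$-field generated by $X$. Fix an orthonormal basis $\{e_i\}$ of $\mathfrak H$. For $f\in\mathfrak H^{\odot p}$ and a multi-index $\alpha=(i_1,\dots,i_r)$ of length $|\alpha|=r\le p$, define the slice

$$f_\alpha=\langle f,e_{i_1}\otimes\cdots\otimes e_{i_r}\rangle_{\mathfrak H^{\otimes r}}\in\mathfrak H^{\odot(p-r)}.$$

Contractions are given by $f\otimes_rg=\sum_{|\alpha|=r}f_\alpha\otimes g_\alpha$. They satisfy

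$$\|f\widetilde\otimes_rg\|\le\|f\otimes_rg\|\le\|f\|\,\|g\|. \tag{2.1}$$

Let $\mathscr H_q=I_q(\mathfrak H^{\odot q})$ be the $q$th chaos, with $\mathscr H_0=\mathbb R$, and let $\mathscr P$ be the space of finite sums of multiple integrals. We use three textbook facts; see [12, Chapter 1] or [10, Chapter 2].

(a) $L^2(\Omega)$ is the orthogonal sum of the spaces $\mathscr H_q$, and $E[I_q(f)I_q(g)]=q!\langle f,g\rangle$.

(b) The product formula holds:

$$I_p(f)I_q(g)=\sum_{r=0}^{p\wedge q}r!\binom pr\binom qr I_{p+q-2r}(f\widetilde\otimes_rg). \tag{2.2}$$

(c) For $Y,Z\in\mathscr P$, the variable $\|DY\|$ has moments of all orders, and $D(YZ)=Y\,DZ+Z\,DY$. Moreover,

$$E\langle DU,DY\rangle=q\,E[UY],\qquad U\in\mathscr H_q,\ Y\in\mathscr P. \tag{2.3}$$

Iterating (2.2) writes $I_n(f)^s$ as a fixed linear combination of multiple integrals whose kernels, by (2.1), have norm at most $\|f\|^s$. Hence

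$$E[I_n(f)^{2s}]\le C_{n,s}\|f\|^{2s},\qquad s=1,2,\dots \tag{2.4}$$

We also use the method of moments [2, Theorems 30.1 and 30.2]. If $Y$ has a finite moment generating function near 0 and every moment of $Y_k$ converges to that of $Y$, then $Y_k\to Y$ in distribution.

**LEMMA 2.1.** *Let $U,V\in\mathscr H_q$, and use (2.2) to write $UV=\sum_{r=0}^qW_r$ with $W_r\in\mathscr H_{2q-2r}$. Then*

$$\langle DU,DV\rangle=\sum_{r=0}^q rW_r. \tag{2.5}$$

*In particular,*

$$E[UV\langle DU,DV\rangle]\ge q\,(E[UV])^2. \tag{2.6}$$

PROOF. For $Y\in\mathscr H_j$, the Leibniz rule gives

$$2Y\langle DU,DV\rangle=\langle DU,D(VY)\rangle+\langle DV,D(UY)\rangle-\langle DY,D(UV)\rangle.$$

By (2.3), the right-hand side has expectation $(2q-j)E[YUV]$. Thus the $j$th chaos component of $\langle DU,DV\rangle$ is $q-j/2$ times that of $UV$, which is (2.5). The left-hand side of (2.6) therefore equals $\sum_r rE[W_r^2]$. Keep only the term $r=q$, for which $W_q=E[UV]$. □

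## 3. Proof of Theorem 1.1

We drop the index $k$, writing $f=f_k$, $F=F_k$ and $m_s=E[F^s]$. All limits are taken as $k\to\infty$. By (1.1) and (2.4), each $m_s$ is bounded in $k$. Put

$$Q=F^2-4F-2\nu,\qquad R=\|DF\|^2-2nF-2n\nu.$$

Taking $U=F$ and $Y=F^{s+1}$ in (2.3) gives $(s+1)E[F^s\|DF\|^2]=n\,m_{s+2}$. Therefore

$$\frac1nE[F^sR]=\frac{m_{s+2}}{s+1}-2m_{s+1}-2\nu m_s,\qquad s=0,1,2,\dots \tag{3.1}$$

### 3.1. Proof of (ii) ↔ (iii) ↔ (v)

By (2.2), $Q=\sum_{p=0}^nQ_p$, where $Q_p\in\mathscr H_{2n-2p}$ is given by $Q_n=m_2-2\nu$ and

$$Q_p=p!\binom np^2\times\begin{cases}I_{2n-2p}(f\widetilde\otimes_pf),&p\ne n/2,\ p<n,\\[2pt] I_n(f\widetilde\otimes_{n/2}f-c_nf),&p=n/2.\end{cases} \tag{3.2}$$

Multiply the $p$th component of $Q$ by $p$. This turns $F^2$ into $\|DF\|^2$ by (2.5). It also turns $-4F$ into $-2nF$ and $-2\nu$ into $-2n\nu$. Hence $R=\sum_ppQ_p$, and

$$E[QR]=\sum_{p=1}^np\,E[Q_p^2],\qquad E[R^2]=\sum_{p=1}^np^2E[Q_p^2]. \tag{3.3}$$

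On the other hand, (3.1) for $s=0,1,2$, with $m_0=1$ and $m_1=0$, yields

$$\frac3nE[QR]=m_4-12m_3+12(2-\nu)m_2+12\nu^2=:\Delta. \tag{3.4}$$

Since $m_2\to2\nu$, condition (ii) says that $E[QR]\to0$. For the same reason $Q_n\to0$, so (iii) says that $E[Q_p^2]\to0$ for $p=1,\dots,n$. Condition (v) says that $E[R^2]\to0$. By (3.3), these three statements are equivalent.

### 3.2. Proof of (v) → (vi) → (i) → (ii)

The moment generating function of $F(\nu)$ is $M(t)=e^{-\nu t}(1-2t)^{-\nu/2}$ for $t<1/2$. Comparing coefficients in $(1-2t)M'(t)=2\nu tM(t)$ shows that the moments $\mu_s$ of $F(\nu)$ satisfy

$$\mu_0=1,\qquad\mu_1=0,\qquad\frac{\mu_{s+2}}{s+1}=2\mu_{s+1}+2\nu\mu_s.$$

In particular, $\mu_3=8\nu$ and $\mu_4=12\nu^2+48\nu$.

Under (v), the left-hand side of (3.1) tends to zero by the Cauchy–Schwarz inequality. By induction, $m_s\to\mu_s$ for every $s$, and the method of moments gives (vi).

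Under (vi), the boundedness of $m_6$ makes $F^3$ and $F^4$ uniformly integrable, which gives (i). Clearly (i) implies (ii).

### 3.3. Proof of (iii) ↔ (iv)

By (2.1), (iv) implies (iii). For the converse, apply the next proposition with $q<n/2$. Its right-hand side then involves only symmetrized contractions of order $n-j>n/2$, and these tend to zero under (iii). Every $p\neq n/2$ in (iv) is of the form $q$ or $n-q$, so (iv) follows.

**PROPOSITION 3.1.** *For all integers $1\le q<n$ and all $f\in\mathfrak H^{\odot n}$,*

$$\|f\otimes_qf\|^2=\|f\otimes_{n-q}f\|^2\le\frac1{2q}\sum_{j=1}^q j\binom qj^2\binom{2j}j\|f\widetilde\otimes_{n-j}f\|^2. \tag{3.5}$$

PROOF. All terms are continuous in $f$, so we may assume that $f$ involves only finitely many $e_i$. Let $\alpha,\beta$ run over multi-indices of length $n-q$. The tensor $f\otimes_qf$ has coordinates $\langle f_\alpha,f_\beta\rangle$, while $f\otimes_{n-q}f=\sum_\alpha f_\alpha\otimes f_\alpha$. Both therefore have squared norm $\sum_{\alpha,\beta}\langle f_\alpha,f_\beta\rangle^2$.

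Set $U_\alpha=I_q(f_\alpha)$ and $S=\sum_\alpha U_\alpha^2$. Then $DS=2\sum_\alpha U_\alpha DU_\alpha$, and (2.6) gives

$$E\|DS\|^2=4\sum_{\alpha,\beta}E[U_\alpha U_\beta\langle DU_\alpha,DU_\beta\rangle]\ \ge\ 4q\,q!^2\sum_{\alpha,\beta}\langle f_\alpha,f_\beta\rangle^2.$$

Since $\sum_\alpha f_\alpha\otimes_{q-j}f_\alpha=f\otimes_{n-j}f$, the product formula gives

$$S=\sum_{j=0}^q\frac{q!}{j!}\binom qj I_{2j}(f\widetilde\otimes_{n-j}f).$$

By (2.3) and (a), it follows that

$$E\|DS\|^2=q!^2\sum_{j=1}^q2j\binom qj^2\binom{2j}j\|f\widetilde\otimes_{n-j}f\|^2.$$

Comparing this with the lower bound proves (3.5). □

The proof of Theorem 1.1 is complete.

## 4. Further remarks

Identities (3.2)–(3.4) hold for a single multiple integral, with no normalization. They give the following quantitative statement.

**COROLLARY 4.1.** *Let $n\ge2$ be even, $\nu>0$ and $F=I_n(f)$, and define $\Delta$ by (3.4). Then*

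$$\frac n3\Delta\le E\big[(\|DF\|^2-2nF-2n\nu)^2\big]\le\frac{n^2}3\Delta,$$

*and, for every $p\in\{1,\dots,n-1\}\setminus\{n/2\}$,*

$$\|f\otimes_pf\|^2\le\frac{\Delta}{12\,n!^2}. \tag{4.1}$$

PROOF. The first assertion is immediate from (3.3) and (3.4). For the second, let $1\le j\le q<n/2$. By (3.2),

$$E[Q_{n-j}^2]=n!^2\binom nj^2\binom{2j}j\|f\widetilde\otimes_{n-j}f\|^2.$$

Moreover, $\binom qj\le\frac12\binom nj$ and $n-j\ge n/2$. Hence (3.5) yields

$$n!^2\|f\otimes_qf\|^2\le\frac18\sum_{j=1}^qE[Q_{n-j}^2]\le\frac1{4n}E[QR]=\frac{\Delta}{12}.$$

The equality in (3.5) covers the orders $p>n/2$. □

**REMARK 4.2.**

1. If $f\ne0$, then $f\otimes_1f\neq0$, because its diagonal coordinates sum to $\|f\|^2$. For even $n\ge4$ and $E[F^2]=2\nu$, inequality (4.1) therefore gives $E[F^4]-12E[F^3]>12\nu^2-48\nu$. This is Corollary 4.4 of [9], obtained there through stable convergence.
2. Proposition 3.1 does not depend on the parity of $n$ or on the limit law. With $Q=F^2-1$ and $R=\|DF\|^2-n$, the same three steps prove the Gaussian theorem of [13, 14] for every $n\ge2$, including its condition on nonsymmetrized contractions.
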